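# A short proof of Jeřábek's boxdot theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeřábek proved the boxdot conjecture of French and Humberstone, and more generally the strong boxdot property for every logic whose frames can be doubled. We give a simpler proof of the full theorem. It consists of one rewriting: in a formula in negation normal form, replace each $\Box\psi$ by $\Box(q\to\psi)\lor\Box(\neg q\to\psi)$. The rewriting preserves modal depth. A variant shows that the boxdot property and the strong boxdot property coincide for Kripke-complete logics.

## 1. The theorem and its history

All logics are normal monomodal logics. The least one is $\mathbf K$, and $\mathbf T=\mathbf K\oplus(\Box p\to p)$. We write $\Diamond\alpha$ for $\neg\Box\neg\alpha$ and $\boxdot\alpha$ for $\alpha\land\Box\alpha$. The *boxdot translation* $\alpha\mapsto\alpha^\boxdot$ fixes variables, commutes with the Boolean connectives, and satisfies $(\Box\alpha)^\boxdot=\boxdot\alpha^\boxdot$. For a logic $L$, put
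$$L^{\boxdot^{-1}}=\{\alpha:\alpha^\boxdot\in L\}.$$

A *frame* is a general frame $F=(W,R,A)$. Thus $R\subseteq W\times W$, and $A$ is a family of subsets of $W$ closed under the Boolean operations and the box operation of $R$. Valuations on $F$ take their values in $A$. Kripke frames are the case $A=\mathcal P(W)$.

The *double* $2F$ has the set of points $W\times\{0,1\}$. In it, $(w,i)$ sees $(v,j)$ if and only if $wRv$. Its admissible sets are $(X\times\{0\})\cup(Y\times\{1\})$ for $X,Y\in A$.

**Theorem 1** (Jeřábek [3, Theorem 4.5]). *Let $L_0\supseteq\mathbf T$ be a logic and $C$ a class of frames such that*

* *(a) every formula valid in all frames of $C$ belongs to $L_0$;*
* *(b) $2F$ validates $L_0$ for every $F\in C$.*

*Then $L_0$ has the strong boxdot property: for every logic $L$,*
$$L^{\boxdot^{-1}}\subseteq L_0\quad\Longrightarrow\quad L\subseteq L_0.$$

Doubling preserves the usual Kripke frame conditions for $\mathbf T$, $\mathbf{KTB}$, $\mathbf{S4}$, $\mathbf{S4.2}$, $\mathbf{S4.3}$ and $\mathbf{S5}$, so the theorem applies to all of them. The case $L_0=\mathbf T$ gives the *boxdot conjecture*: if $L^{\boxdot^{-1}}=\mathbf T$, then $L\subseteq\mathbf T$.

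**Previous work.** French and Humberstone [2] posed the conjecture and proved it for axioms of modal depth one. Steinsvold proved it for the axioms $\Diamond^h\Box^ip\to\Box^j\Diamond^kp$ [4] and for generalized McKinsey axioms [5]. Jeřábek [3] settled it by proving Theorem 1. His is the only earlier proof of the theorem, or of the full conjecture, that I know of.

**What is new.** The main contribution is the proof in Section 2. Jeřábek makes a formula *equivalent* to its boxdot translation under auxiliary global hypotheses. He must then discharge those hypotheses and verify them in a model. We use only an *implication*, which holds in $\mathbf K$ by monotonicity and needs no hypotheses. Corollary 2 and Proposition 3 are new by-products, and the proof of Theorem 1 does not depend on them.

**Borrowed ideas.** The double frame and the variable $q$ marking one copy are Jeřábek's. The second implication in (1) below is a form of an observation in his proof. Approximating the boxes and diamonds of a negation normal form separately is a familiar device, for example in model checking [1].

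## 2. Proof of Theorem 1

Suppose that $L^{\boxdot^{-1}}\subseteq L_0$ and $\varphi\in L$. We must show that $\varphi\in L_0$.

Pushing negations inward preserves equivalence in $\mathbf K$. So we may assume that $\varphi$ is in *negation normal form*, that is, built from variables, negated variables, $\top$ and $\bot$ by $\land,\lor,\Diamond,\Box$. Choose a variable $q$ not in $\varphi$. Below, $\psi$ ranges over formulas in negation normal form that do not contain $q$.

Define $\psi^*$ recursively. The map $*$ fixes literals and constants, commutes with $\land,\lor,\Diamond$, and satisfies
$$(\Box\psi)^*=\Box(q\to\psi^*)\lor\Box(\neg q\to\psi^*).$$

**Step 1: $\mathbf K\vdash\psi\to(\psi^*)^\boxdot$.**

For every formula $\alpha$, the logic $\mathbf K$ proves
$$\Diamond\alpha\to\neg{\boxdot}\neg\alpha
\qquad\text{and}\qquad
\Box\alpha\to\boxdot(q\to\alpha)\lor\boxdot(\neg q\to\alpha).\tag{1}$$
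The first holds because $\boxdot\neg\alpha$ implies $\Box\neg\alpha$. The second holds because $\Box\alpha$ implies both $\Box(q\to\alpha)$ and $\Box(\neg q\to\alpha)$, and $(q\to\alpha)\lor(\neg q\to\alpha)$ is a tautology.

For $\alpha=(\psi^*)^\boxdot$, the two consequents in (1) are exactly $((\Diamond\psi)^*)^\boxdot$ and $((\Box\psi)^*)^\boxdot$. Literals and constants are unchanged, and $\land,\lor,\Diamond,\Box$ preserve provable implications. Step 1 therefore follows by induction on $\psi$.

**Step 2: if $2F\vDash\varphi^*$, then $F\vDash\varphi$.**

Given a valuation $V$ on $F$, interpret $q$ in $2F$ by $W\times\{1\}$, and every other variable $p$ by $V(p)\times\{0,1\}$. These sets are admissible. It suffices to show, by induction on $\psi$, that
$$(w,i)\vDash\psi^*\iff w\vDash\psi\qquad\text{for all }w,i.$$
The cases of literals, constants, $\land$ and $\lor$ are immediate. So is the case of $\Diamond$, since the successors of $(w,i)$ are the copies of the successors of $w$.

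For $\Box$, the two disjuncts of $(\Box\psi)^*$ say at $(w,i)$ that $\psi^*$ holds at all $(v,1)$ with $wRv$, and at all $(v,0)$ with $wRv$, respectively. By the induction hypothesis, each is equivalent to $w\vDash\Box\psi$.

**Conclusion.** By Step 1, $(\varphi^*)^\boxdot\in L$, so $\varphi^*\in L_0$. For every $F\in C$, condition (b) gives $2F\vDash\varphi^*$, and Step 2 gives $F\vDash\varphi$. By (a), $\varphi\in L_0$. ∎

## 3. Comparison with the original proof

Given $\varphi\in L\setminus L_0$, the proof in [3] introduces the set of hypotheses
$$X=\{\Box(q\to\psi)\to\psi,\ \ \Box(\neg q\to\psi)\to\psi\ :\ \Box\psi\text{ is a subformula of }\varphi\}.$$
Its steps correspond to ours as follows.

| Proof in [3] | Present proof |
|---|---|
| Derive $\Box\psi^\boxdot\to\psi^\boxdot$ from $X^\boxdot$ | The implications (1), with no hypotheses |
| Derive $\psi\leftrightarrow\psi^\boxdot$ from $X^\boxdot$ by induction, in the global consequence relation | Monotonicity in $\mathbf K$ |
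| Discharge $X^\boxdot$ by the global deduction theorem | Not needed |
| Identify the result with the translation of $\Box^n\bigwedge X\to\varphi$ | Not needed |
| Transfer truth to the double by the p-morphism lemma | Step 2, proved directly |
| Verify $X$ in the double, using the axiom of $\mathbf T$ on a possibly nonreflexive general frame | Not needed |

The only added ingredient is negation normal form.

The two proofs also give different separating formulas. If $\varphi$ has modal depth $d$, Jeřábek's formula $\Box^n\bigwedge X\to\varphi$ has depth $2d$ with his suggested value $n=d$. The formula $\varphi^*$ has depth $d$. Written out in full it can be exponentially long, but its number of distinct subformulas is linear in that of $\varphi$.

**Corollary 2.** *Let $L_0$ be as in Theorem 1 and let $L$ be any logic. If $L\setminus L_0$ contains a formula of modal depth $d$ in $k$ variables, then $L^{\boxdot^{-1}}\setminus L_0$ contains a formula of modal depth at most $d$ in at most $k+1$ variables.*

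*Proof.* Put the given formula $\varphi$ in negation normal form, which adds neither depth nor variables. Step 1 gives $\varphi^*\in L^{\boxdot^{-1}}$. Step 2, with (a) and (b), gives $\varphi^*\notin L_0$. ∎

For example, let $L_0=\mathbf T$ and let $L$ be the logic of one irreflexive point. Then $L^{\boxdot^{-1}}$ is the logic of one reflexive point. From $\Box\bot\in L\setminus\mathbf T$ we obtain, up to equivalence, the separating formula $\Box\neg q\lor\Box q$. The extra variable cannot be avoided here, because a variable-free formula has the same truth value at all points of all reflexive frames.

## 4. A further use of the method

A logic $L_0\supseteq\mathbf T$ has the *boxdot property* if $L^{\boxdot^{-1}}=L_0$ implies $L\subseteq L_0$ for every logic $L$. Jeřábek left open whether this is equivalent to the strong boxdot property. He showed that it is for extensions of $\mathbf{S4}$ with the finite model property [3, Proposition 4.7]. A variant of our rewriting settles the question for all Kripke-complete logics. We do not address Kripke-incomplete ones.

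**Proposition 3.** *If a Kripke-complete logic $L_0\supseteq\mathbf T$ has the boxdot property, then it has the strong boxdot property.*

*Proof.* Let $L_0$ be the logic of a class $C$ of Kripke frames, which are necessarily reflexive. For $F\in C$, obtain $F^\bullet$ by deleting all loops, and let $L_1$ be the logic of the frames $F^\bullet$. Since $F^\bullet\vDash\alpha^\boxdot$ if and only if $F\vDash\alpha$, we have $L_1^{\boxdot^{-1}}=L_0$. The boxdot property gives $L_1\subseteq L_0$.

Suppose that $L^{\boxdot^{-1}}\subseteq L_0$, and let $\varphi\in L$ be in negation normal form. Subformulas are taken in the grammar of negation normal forms. For each subformula $\Box\psi$, choose three fresh variables $q_{\psi,0},q_{\psi,1},q_{\psi,2}$. Define $\dagger$ like $*$, except that
$$(\Box\psi)^\dagger=\bigwedge_{i<3}\bigl(q_{\psi,i}\lor\Box(q_{\psi,i}\to\psi^\dagger)\bigr).$$
Since $\mathbf K\vdash\Box\alpha\to q\lor\boxdot(q\to\alpha)$, the induction of Step 1 gives $\mathbf K\vdash\varphi\to(\varphi^\dagger)^\boxdot$. Hence $\varphi^\dagger\in L_0$.

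Let $+$ fix literals and constants, commute with $\land,\lor,\Box$, and satisfy $(\Diamond\psi)^+=\psi^+\lor\Diamond\psi^+$. Then $\mathbf T\vdash\varphi\leftrightarrow\varphi^+$. To obtain $\varphi\in L_0$, it therefore suffices to show that $\varphi^+\in L_1$.

Let $M$ be a model on $F^\bullet$, where $F\in C$. For each subformula $\Box\psi$ and each point $w$ with $M,w\nvDash\Box\psi^+$, choose a successor $f_\psi(w)\ne w$ at which $\psi^+$ fails. Consider the graph on the points of $F$ with edges $\{w,f_\psi(w)\}$. Each nonempty finite subgraph has at most as many edges as vertices, and so has a vertex of degree at most two. By induction and compactness, the graph has a proper 3-colouring.

Let $N$ be the model on $F$ that interprets each $q_{\psi,i}$ by the $i$th colour class for $\psi$, and agrees with $M$ on the other variables. We show by induction on subformulas that
$$N,w\vDash\psi^\dagger\quad\Longrightarrow\quad M,w\vDash\psi^+.$$
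The nonmodal cases are immediate. The case of $\Diamond$ holds because a successor of $w$ in $F$ is either $w$ itself or a successor in $F^\bullet$.

For $\Box$, suppose that $M,w\nvDash\Box\psi^+$, and let $i$ be the colour of $v=f_\psi(w)$. In $N$, the variable $q_{\psi,i}$ is false at $w$ and true at $v$. By the induction hypothesis, $\psi^\dagger$ is false at $v$. So the $i$th conjunct of $(\Box\psi)^\dagger$ fails at $w$.

Since $\varphi^\dagger\in L_0$, it holds throughout $N$. Hence $\varphi^+$ holds throughout $M$. As $F$ and $M$ were arbitrary, $\varphi^+\in L_1$. ∎
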